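\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{xspace}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\alph*)}, ref=\textup{(\alph*)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CWO}{\textit{CWO}\xspace}
\newcommand{\CWOS}{\textit{CWO}-$S$\xspace}
\newcommand{\CWOB}{\textit{CWO}-$B$\xspace}
\newcommand{\iten}{\mathbin{\hat{\otimes}_\varepsilon}}
\newcommand{\pten}{\mathbin{\hat{\otimes}_\pi}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
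\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Tensor products of CWO spaces]{Injective tensor products of Banach
spaces with property CWO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{46B04, 46B20, 46B28}
\keywords{convex combinations of relatively weakly open sets, injective tensor
product, Dunford--Pettis property, Schur property, $L_1$-predual}

\begin{abstract}
A Banach space has property \CWO if taking convex combinations preserves relative
weak openness in its unit ball. Abrahamsen, Becerra Guerrero, Haller, Lima, and
P\~oldvere asked whether this property, or either of its weakenings \CWOS and
\CWOB, passes to injective tensor products. We show that all three answers are
negative, and that for \CWO and \CWOB they are negative even up to isomorphism.
Every subspace of $C(K)$, $K$ countable and compact, with a shrinking basis is
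isomorphic to a complemented subspace of $X\iten X$ for some $X$ with property
\CWO. In particular, $X\iten X$ may fail the Dunford--Pettis property.

We also find a space $Y$ with property \CWO, isomorphic to $c_0$, such that
$Z\iten Y$ has any one of the three properties if and only if $Z^*$ is isometric
to some $\ell_1(\Gamma)$.
\end{abstract}
\maketitle

\section{Introduction}

All Banach spaces below are real and non-zero. The closed unit ball, the unit
sphere, and the dual of $X$ are written $B_X$, $S_X$, and $X^*$. The completed
injective and projective tensor products are $X\iten Y$ and $X\pten Y$.

Ghoussoub, Godefroy, Maurey, and Schachermayer \cite[Remark~IV.5]{GGMS} noticed
that convex combinations of relatively weakly open subsets of the positive face of
$B_{L_1[0,1]}$ are relatively weakly open. The analogous statement for slices of
$B_{C_0(K)}$ holds exactly when $K$ is scattered \cite{AL,HKP}. This led
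Abrahamsen, Becerra Guerrero, Haller, Lima, and P\~oldvere \cite{ABHLP} to the
following notions.

\begin{defn}
Let $C$ run through the finite convex combinations of relatively weakly open
subsets of $B_X$, and take interiors in the relative weak topology of $B_X$. The
space $X$ has
\begin{enumerate}
\item property \CWO if all points of each $C$ are interior points of $C$;
\item property \CWOS if this holds for the points of norm one;
\item property \CWOB if this holds for the points of norm less than one.
\end{enumerate}
\end{defn}

The main examples in \cite{ABHLP} are tensor products. If $K$ is scattered and $E$
is a finite dimensional space with property \CWO, then $C_0(K)\iten E$ has property
\CWO \cite{ABHLP,LPM}. Question~(c) in \cite[Section~6]{ABHLP} asks whether each
of the three properties passes from $X$ and $Y$ to $X\iten Y$.

L\'opez-P\'erez and Medina \cite{LPM} obtained two positive results. They showed
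that an $L_1$-predual has property \CWO exactly when its dual is some
$\ell_1(\Gamma)$, so the answer for \CWO is affirmative when both factors are
$L_1$-preduals. It is also affirmative for $C_0(K)\iten Y$ when convex
combinations preserve norm openness in $B_Y$ as well. More recently, Haller
\cite{Haller} proved that property \CWO can be tested on slices.

Our main theorem shows that the general situation is very different.

\begin{thm}\label{thm:main}
Let $K$ be a countable compact Hausdorff space and let $U$ be a closed subspace of
$C(K)$ with a shrinking basis. Then there is a Banach space $X$ with property \CWO
such that $U$ is isomorphic to a complemented subspace of $X\iten X$.

Moreover, $X$ has a shrinking finite dimensional decomposition and embeds
isomorphically into $C(L)$ for a countable compact $L$.
\end{thm}

Since $X\iten X$ then embeds into $C(L\times L)$, the theorem describes exactly
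which spaces with a shrinking basis are complemented in such tensor squares. It
also shows that no renorming of the tensor product can restore property \CWO.

\begin{cor}\label{cor:main}
There is a separable Banach space $X$ with property \CWO such that $X\iten X$
contains a complemented copy of the Schreier space. The space $X\iten X$ fails the
Dunford--Pettis property, and it is not isomorphic to a quotient of any space with
property \CWOB.
\end{cor}

Nothing of this kind can hold for property \CWOS, because separable spaces have
strictly convex renormings. Our second theorem treats all three properties in the
given norm.

\begin{thm}\label{thm:test}
There is a Banach space $Y$ with property \CWO, isomorphic to $c_0$, such that the
following assertions are equivalent for every Banach space $Z$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z\iten Y$ has property \CWO;
\item $Z\iten Y$ has property \CWOS;
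\item $Z\iten Y$ has property \CWOB;
\item $Z^*$ is isometric to $\ell_1(\Gamma)$ for some set $\Gamma$.
\end{enumerate}
\end{thm}

Thus the preduals of $\ell_1(\Gamma)$ are the only factors for which a general
positive result is possible. For example, the Euclidean plane has property \CWO,
but $\ell_2^2\iten Y$ has none of the three properties.

Both constructions use convex bodies whose fibres over a base depend affinely on
the base point. This is the geometry of the semi $M$-ideals of Lima \cite{Lima};
see also Lima and Yost \cite{LY}. The space $Y$ is assembled from the standard
example in $\ell_1^3$ of a semi $M$-ideal which is not an $M$-ideal
\cite[Section~I.2]{HWW}. Building a space by successive extensions, in which old
vectors become averages of new ones, is in the tradition of \cite{BD,BP,KW}. The
additional ingredient here is to place many almost orthogonal simplices in one
Euclidean space. Each simplex can then be used for a different extension, while all
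of them have the same covariance.

Section~\ref{sec:cond} contains a sufficient condition for property \CWO and a
necessary condition for property \CWOB. In Section~\ref{sec:trees} we construct the
spaces for Theorem~\ref{thm:main}, and in Section~\ref{sec:tensor} we study their
tensor products. Section~\ref{sec:test} proves Theorem~\ref{thm:test} and does not
depend on Sections~\ref{sec:trees} and~\ref{sec:tensor}.

For tensor products we refer to \cite{Ryan}. We abbreviate ``finite dimensional
decomposition'' to FDD and write $P_k$ for its partial sum projections. Recall that
an FDD is shrinking if and only if its bounded block sequences are weakly null. In
that case the weak topology on bounded sets is generated by the maps $P_k$.

\section{A sufficient and a necessary condition for property \CWO}
\label{sec:cond}

We shall verify property \CWO by lifting convex decompositions from finite
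dimensional quotients.

\begin{prop}\label{prop:lift}
Let $X$ have a shrinking FDD such that, for every $k$, $\|P_k\|=1$ and
$B_k:=P_k(B_X)$ is a polytope. Suppose that, whenever $x\in B_X$, $y,z\in B_k$,
and $\lambda\in(0,1)$ satisfy $P_kx=\lambda y+(1-\lambda)z$, and $\eps>0$, there
are $\tilde y,\tilde z\in B_X$ with
\[
x=\lambda\tilde y+(1-\lambda)\tilde z,\qquad
\|P_k\tilde y-y\|<\eps,\qquad \|P_k\tilde z-z\|<\eps .
\]
Then $X$ has property \CWO.
\end{prop}

\begin{proof}
By \cite[Lemma~4.1]{ABHLP}, it suffices to combine two sets. Since the FDD is
shrinking, we may take them to be $U_i=B_X\cap P_k^{-1}(O_i)$, with a common $k$
and with $O_1,O_2$ relatively open in $B_k$. The hypothesis gives
\[
\lambda U_1+(1-\lambda)U_2
=B_X\cap P_k^{-1}\bigl(\lambda O_1+(1-\lambda)O_2\bigr).
\]
As $B_k$ is a polytope, $\lambda O_1+(1-\lambda)O_2$ is relatively open in $B_k$
\cite[Propositions~2.2 and~3.5]{ABHLP}.
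\end{proof}

\begin{lem}\label{lem:sums}
Let $E$ and $F$ be Banach spaces.
\begin{enumerate}
\item If $E$ and $F$ have property \CWO, then so does $E\oplus_\infty F$.
\item If $E\oplus_\infty F$ has property \CWOS, then $E$ has property \CWO.
\end{enumerate}
\end{lem}

\begin{proof}
(a). The ball of the sum is $B_E\times B_F$ with the product of the weak
topologies, and convex combinations of product sets are formed coordinatewise.

(b). Let $C$ be a convex combination of relatively weakly open subsets of $B_E$.
Then $C\times B_F$ is such a combination in the sum. If $x\in C$ and $e\in S_F$,
then $(x,e)$ has norm one, so it is interior to $C\times B_F$. Hence $x$ is
interior to $C$.
\end{proof}

The following observation will serve as our isomorphic obstruction.

\begin{prop}\label{prop:schur}
If $X$ has property \CWOB, then $X^*$ has the Schur property.
\end{prop}

\begin{proof}
Suppose that $(f_n)\subset S_{X^*}$ is weakly null. For every finite dimensional
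$E\subset X^*$ we have $\liminf_n\dist(f_n,E)\geq\frac12$. Indeed, if
$\|f_n-e\|\leq c$ along a subsequence for some $e\in E$, then $\|e\|\leq c$, and so
$1\leq2c$.

Let $U\subset B_X$ be non-empty and relatively weakly open. Then
$\frac12U+\frac12(-U)$ is a relative weak neighbourhood of $0$. It therefore
contains $B_X\cap E_\perp$ for some finite dimensional $E\subset X^*$. For all
large $n$,
\[
\sup_U|f_n|\geq\sup_{B_X\cap E_\perp}f_n=\dist(f_n,E)>\tfrac13 .
\]
Thus $\{x\in U:|f_n(x)|>\frac13\}$ is again non-empty and relatively weakly open.

Repeating this, we find $n_1<n_2<\dotsb$ and non-empty sets
$U_1\supset U_2\supset\dotsb$ with $|f_{n_k}|>\frac13$ on $U_k$. Choose
$x_k\in U_k$. A weak$^*$ cluster point $x^{**}$ of $(x_k)$ satisfies
$|x^{**}(f_{n_k})|\geq\frac13$ for all $k$, a contradiction.
\end{proof}

\section{Spaces with property \CWO built over compact trees}
\label{sec:trees}

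For a sequence $a$ and $n\geq0$, let $a|n$ be obtained by replacing all terms
after the $n$th by zero.

\begin{defn}
A \emph{compact tree} is a set $\cA$ of finitely supported sequences in $[-1,1]$
such that
\begin{enumerate}
\item $\cA$ is compact for pointwise convergence;
\item $a|n\in\cA$ whenever $a\in\cA$ and $n\geq0$;
\item for each $n\in\N$, the set $\{a(n):a\in\cA\}$ is finite and is not $\{0\}$.
\end{enumerate}
\end{defn}

Fix a compact tree $\cA$. We first attach to it a system of simplices, and then a
Banach space.

Positive integers $d_1,d_2,\dotsc$ will be chosen recursively. A \emph{node} is a
pair $\nu=(a,j)$, where $a\in\cA$ and $j$ is a sequence with
\[
j(n)\in\{1,\dotsc,d_n+1\}\ \text{ if }a(n)\neq0,\qquad
j(n)=0\ \text{ if }a(n)=0 .
\]
The set $\cN$ of nodes is a countable closed subset of a product of finite sets,
so it is compact. Put $\nu|n=(a|n,j|n)$, and let $|\nu|$ be the number of non-zero
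terms of $a$. The \emph{level} of $\nu$ is the largest $n$ with $a(n)\neq0$. The
\emph{root} $(0,0)$ has level $0$.

Let $\nu$ have level $n\geq1$. Its \emph{family} $G$ consists of the $d_n+1$ nodes
which differ from $\nu$ at most in $j(n)$. The \emph{parent} $\nu_G:=\nu|(n-1)$ and
the number $t_G:=a(n)$ depend only on $G$. Let $\cG_n$ be the set of families at
level $n$. Its cardinality $M_n$ is finite and positive, and depends only on $\cA$
and $d_1,\dotsc,d_{n-1}$. Set
\[
\eps_n=2^{-n-3},\qquad m_n=\frac{8}{\eps_n^2},\qquad
\mu_n=\frac{\eps_n}{2M_nm_n}.
\]

Now choose $d_n$, and unit vectors $\zeta_\nu$ in $H_n:=\ell_2^{d_n}$ for the nodes
of level $n$, with two properties. First, for every $G\in\cG_n$, the vectors
$\zeta_\nu$, $\nu\in G$, are the vertices of a regular simplex centred at $0$.
Hence
\begin{equation}\label{eq:simplex}
\sum_{\nu\in G}\zeta_\nu=0,\qquad
\frac1{d_n+1}\sum_{\nu\in G}\zeta_\nu\otimes\zeta_\nu
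=\frac1{d_n}\sum_{i=1}^{d_n}e_i\otimes e_i ,
\end{equation}
where $(e_i)$ is the unit vector basis of $H_n$. Second,
\begin{equation}\label{eq:orth}
|\langle\zeta_\nu,\zeta_{\nu'}\rangle|\leq\mu_n
\quad\text{for all distinct nodes $\nu,\nu'$ of level $n$.}
\end{equation}
To obtain such vectors, apply $M_n$ independent random rotations to one regular
simplex. Within a simplex the inner products equal $-1/d_n$. By the usual estimate
for spherical caps, \eqref{eq:orth} fails for some pair from different simplices
with probability at most $2M_n^2(d_n+1)^2e^{-d_n\mu_n^2/2}$. So every sufficiently
large $d_n$ will do.

A \emph{weight} is a choice $\tau$ of a number $\tau_G\in[-1,1]\setminus\{0\}$ for
every family $G$. Given a weight, define finitely supported sequences
$f_\nu\in\prod_nH_n$ by
\[
f_{\mathrm{root}}=0,\qquad f_\nu=f_{\nu_G}+\tau_G\zeta_\nu\quad(\nu\in G),
\]
where each $H_n$ is identified with the $n$th coordinate subspace. These sequences
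act on $x=(x_n)\in\prod_nH_n$ through the inner products, and
\begin{equation}\label{eq:trunc}
f_\nu(P_nx)=f_{\nu|n}(x).
\end{equation}
In $H_n$ consider the polytopes
\begin{align*}
C_n&=\{\eta:|\langle\eta,\zeta_\nu\rangle|\leq\eps_n
\text{ for all $\nu$ of level $n$}\},\\
\Delta_G&=\sgn(\tau_G)\Bigl\{\sum_{\nu\in G}c_\nu\zeta_\nu:
0\leq c_\nu\leq1,\ \sum_{\nu\in G}c_\nu\leq m_n\Bigr\}\qquad(G\in\cG_n),\\
A_n&=C_n+\sum_{G\in\cG_n}(\Delta_G-\Delta_G).
\end{align*}
The set $A_n$ is the unit ball of a norm $\|\cdot\|_{A_n}$. Let $X_\tau$ be the
completion of the finitely supported sequences under
\begin{equation}\label{eq:norm0}
\|x\|_0=\max\Bigl\{\sup_n\|x_n\|_{A_n},\ \sup_{\nu\in\cN}|f_\nu(x)|\Bigr\}.
\end{equation}
By \eqref{eq:trunc}, $(H_n)$ is a monotone FDD of $X_\tau$.

\begin{thm}\label{thm:tree}
For every weight $\tau$, the FDD $(H_n)$ of $X_\tau$ is shrinking, $X_\tau$ embeds
into $c_0\oplus_\infty C(\cN)$, and $X_\tau$ has an equivalent norm with property
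\CWO.
\end{thm}

Before the proof, we record the fact which will make the tensor product large.

\begin{lem}\label{lem:euclid}
The set $A_n$ contains the Euclidean unit ball of $H_n$.
\end{lem}

\begin{proof}
Let $\|\eta\|_2\leq1$, and let $J$ be the set of nodes $\nu$ of level $n$ with
$|\langle\eta,\zeta_\nu\rangle|>\eps_n/2$. If $J$ contained $m_n$ nodes, then, for
suitable signs, the sum over these nodes would satisfy
\[
\frac{m_n\eps_n}{2}<\Bigl\|\sum\pm\zeta_\nu\Bigr\|_2
\leq(m_n+m_n^2\mu_n)^{1/2}\leq(2m_n)^{1/2}.
\]
This contradicts the choice of $m_n$. So $J$ has fewer than $m_n$ elements, and
\[
\eta':=\sum_{\nu\in J}\langle\eta,\zeta_\nu\rangle\zeta_\nu
\in\sum_{G\in\cG_n}(\Delta_G-\Delta_G).
\]
By \eqref{eq:orth}, every node $\nu$ of level $n$ satisfies
$|\langle\eta-\eta',\zeta_\nu\rangle|\leq\eps_n/2+m_n\mu_n\leq\eps_n$. Hence
$\eta-\eta'\in C_n$.
\end{proof}

The new unit ball is built one coordinate at a time. Put
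$\theta_\nu=1-2^{-|\nu|-1}$, and write $\theta_G$ and $f_G$ for $\theta_{\nu_G}$
and $f_{\nu_G}$. Note that $\frac12\leq\theta_{\nu|n}\leq\theta_\nu<1$. Define
$B_0=\{0\}$ and
\begin{align*}
\Omega_n(x)&=C_n+\sum_{G\in\cG_n}
\Bigl(\bigl(\theta_G-f_G(x)\bigr)\Delta_G-\bigl(\theta_G+f_G(x)\bigr)\Delta_G\Bigr)
\qquad(x\in B_{n-1}),\\
B_n&=\{x+\eta:x\in B_{n-1},\ \eta\in\Omega_n(x)\}
\subset H_1\oplus\dotsb\oplus H_n .
\end{align*}

\begin{lem}\label{lem:fibres}
The following statements hold for every $n\in\N$.
\begin{enumerate}
\item\label{it:bound} $|f_\nu(x)|<\theta_\nu$ for all $x\in B_n$ and $\nu\in\cN$.
\item\label{it:affine} If $y,z\in B_{n-1}$ and $\lambda\in[0,1]$, then
\[
\Omega_n(\lambda y+(1-\lambda)z)=\lambda\Omega_n(y)+(1-\lambda)\Omega_n(z).
\]
\item\label{it:poly} $B_n$ is a symmetric polytope containing $B_{n-1}$.
\item\label{it:size} If $x\in B_{n-1}$ and
$0\leq\delta\leq\min_{G\in\cG_n}(\theta_G-|f_G(x)|)$, then
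\[
\delta A_n\subset\Omega_n(x)\subset2A_n .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use induction, so we may assume that $B_{n-1}$ is a symmetric polytope on which
the inequalities in \ref{it:bound} hold. This is trivial for $B_0$. The
coefficients $\theta_G\pm f_G(x)$ are then affine functions on $B_{n-1}$ with
values in $(0,2)$.

Statement \ref{it:affine} follows because
$(\alpha+\beta)\Delta=\alpha\Delta+\beta\Delta$ for convex $\Delta$ and
$\alpha,\beta\geq0$. Statement \ref{it:size} follows because $C_n$ and all
$\Delta_G$ are convex and contain $0$. By \ref{it:affine}, $B_n$ is the convex hull
of the polytopes $x+\Omega_n(x)$, where $x$ runs through the vertices of $B_{n-1}$.
Since $0\in\Omega_n(x)=-\Omega_n(-x)$, we get \ref{it:poly}.

For \ref{it:bound}, by \eqref{eq:trunc} and the induction hypothesis, it suffices
to consider $\nu\in G\in\cG_n$. Let $x\in B_{n-1}$ and
\[
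\eta=\eta_0+\sum_{F\in\cG_n}
\bigl((\theta_F-f_F(x))p_F-(\theta_F+f_F(x))q_F\bigr),
\]
where $\eta_0\in C_n$ and $p_F,q_F\in\Delta_F$. By \eqref{eq:orth}, the numbers
$\tau_G\langle\zeta_\nu,p_F\rangle$ and $\tau_G\langle\zeta_\nu,q_F\rangle$ have
modulus at most $m_n\mu_n$ when $F\neq G$. When $F=G$, they are within $m_n\mu_n$
of certain numbers $\alpha,\beta\in[0,1]$. Put $s=f_G(x)$. Then $f_\nu(x+\eta)$
differs from
\[
s+(\theta_G-s)\alpha-(\theta_G+s)\beta\in[-\theta_G,\theta_G]
\]
by at most $\eps_n+2M_nm_n\mu_n=2\eps_n$. Since $|\nu|\leq n$, we have
$\theta_\nu-\theta_G=2^{-|\nu|-1}\geq4\eps_n$. This proves \ref{it:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The function $\nu\mapsto f_\nu(x)$ is continuous on $\cN$ when $x$ is finitely
supported, and hence, by \eqref{eq:norm0}, for every $x\in X_\tau$. Since each
$A_n$ is a polytope, \eqref{eq:norm0} gives an isometric embedding of $X_\tau$ into
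$c_0\oplus_\infty C(\cN)$. The image of a bounded block sequence tends to zero
pointwise in both summands, because each $f_\nu$ is finitely supported. It is
therefore weakly null, and the FDD is shrinking.

Let
\[
B=\{x\in X_\tau:P_nx\in B_n\text{ for every }n\}.
\]
This set is closed, convex, and symmetric, and $P_n(B)=B_n\subset B$. By
Lemma~\ref{lem:fibres}, $\|x\|_0\leq2$ on $B$. Conversely, if
$\|x\|_0\leq\frac14$, then induction and Lemma~\ref{lem:fibres}\ref{it:size}, with
$\delta=\frac14$, show that $x\in B$. So $B$ is the unit ball of an equivalent
norm. We verify the lifting condition of Proposition~\ref{prop:lift} for this norm.

Let $x\in B$ and $P_kx=\lambda y+(1-\lambda)z$ with $y,z\in B_k$. The function
$\nu\mapsto|\nu|$ is lower semicontinuous on $\cN$, and hence so is
$\nu\mapsto\theta_\nu-|f_\nu(x)|$. The latter function is strictly positive by
Lemma~\ref{lem:fibres}\ref{it:bound}. By compactness,
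\[
\delta:=\min_{\nu\in\cN}\bigl(\theta_\nu-|f_\nu(x)|\bigr)>0 .
\]
Fix $\rho\in(0,1)$, and choose $r\geq k$ with $\|x-P_rx\|_0\leq\rho\delta/2$.
Applying Lemma~\ref{lem:fibres}\ref{it:affine} for $n=k+1,\dotsc,r$, we obtain
$y',z'\in B_r$ such that
\[
P_ky'=y,\qquad P_kz'=z,\qquad P_rx=\lambda y'+(1-\lambda)z' .
\]
Define
\[
\tilde y=(1-\rho)y'+\rho P_rx+(x-P_rx),\qquad
\tilde z=(1-\rho)z'+\rho P_rx+(x-P_rx).
\]
Then $x=\lambda\tilde y+(1-\lambda)\tilde z$, and $P_k\tilde y-y=\rho(P_kx-y)$ is
small when $\rho$ is small. The same is true of $P_k\tilde z-z$.

It remains to see that $\tilde y\in B$; the argument for $\tilde z$ is identical.
Clearly $P_r\tilde y\in B_r$. For every node $\nu$, by \eqref{eq:trunc},
\[
|f_\nu(\tilde y)|\leq(1-\rho)\theta_\nu+\rho(\theta_\nu-\delta)+\frac{\rho\delta}2
=\theta_\nu-\frac{\rho\delta}2 .
\]
Let $n>r$ and suppose that $P_{n-1}\tilde y\in B_{n-1}$. For $G\in\cG_n$ we have
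$f_G(P_{n-1}\tilde y)=f_G(\tilde y)$, so Lemma~\ref{lem:fibres}\ref{it:size} gives
\[
\tilde y_n=x_n\in\tfrac{\rho\delta}2A_n\subset\Omega_n(P_{n-1}\tilde y).
\]
Thus $P_n\tilde y\in B_n$, and $\tilde y\in B$ by induction.
\end{proof}

\section{Complemented subspaces of injective tensor products}
\label{sec:tensor}

For a compact tree $\cA$ and a finitely supported scalar sequence $\xi$, put
\[
\|\xi\|_\cA=\sup_{a\in\cA}\Bigl|\sum_na(n)\xi_n\Bigr| .
\]
Every space in Theorem~\ref{thm:main} has an equivalent norm of this form.

\begin{lem}\label{lem:norming}
Let $K$ be a countable compact Hausdorff space and let $U\subset C(K)$ be a closed
subspace with a normalized shrinking basis $(b_n)$. Then there is a compact tree
$\cA$ such that $\|\xi\|_\cA$ is equivalent to $\|\sum_n\xi_nb_n\|$.
\end{lem}

\begin{proof}
Write $K=\{t_1,t_2,\dotsc\}$ without repetitions, and let $\phi_0\colon K\to U^*$
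be the evaluation map. Given a weak$^*$ continuous $\phi_{i-1}\colon K\to U^*$,
choose $r_i\in U^*$ such that $\|r_i\|\leq2^{-i-2}$ and $\phi_{i-1}(t_i)-r_i$ is a
finite combination of the biorthogonal functionals $b_n^*$. This is possible since
the basis is shrinking. Choose a clopen set $V_i\subset K$ which contains $t_i$ but
none of $t_1,\dotsc,t_{i-1}$, and put $\phi_i=\phi_{i-1}-\chi_{V_i}r_i$.

The maps $\phi_i$ converge in norm, uniformly on $K$, to a weak$^*$ continuous map
$\psi$ with $\|\psi(t)-\phi_0(t)\|\leq\frac14$. Since $\psi(t_i)=\phi_i(t_i)$, the
continuous functions $c_n(t):=\psi(t)(b_n)$ satisfy $c_n(t)=0$ for all large $n$,
for each fixed $t$.

The set $c_n(K)\cup\{0\}$ is countable and compact. So it carries a continuous
function $\rho_n$ with finitely many values such that $\rho_n(0)=0$ and
$|\rho_n(s)-s|\leq2^{-n-2}/\|b_n^*\|$. Let $a_t(n)=\frac12\rho_n(c_n(t))$. Then
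$a_t$ is finitely supported and
\[
\Bigl\|2\sum_na_t(n)b_n^*-\phi_0(t)\Bigr\|\leq\tfrac12 .
\]
Consequently $|a_t(n)|\leq1$, and $\sup_t|\sum_na_t(n)\xi_n|$ lies between
$\frac14$ and $\frac34$ times $\|\sum_n\xi_nb_n\|$.

Let $\cA=\{a_t|n:t\in K,\ n\geq0\}$. This set is a continuous image of
$K\times[0,\omega]$, so it is a compact tree. Passing to truncations increases the
supremum by at most the basis constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(b_n)$ and $\cA$ as in Lemma~\ref{lem:norming}. Carry out the construction of
Section~\ref{sec:trees} with the same vectors $\zeta_\nu$ for two weights. The
weight $\tau_G=1$ gives a space $X_1$ with functionals $f_\nu$. The weight
$\tau_G=t_G$ gives a space $X_2$ with functionals $g_\nu$. We show that $U$ is
isomorphic to a complemented subspace of $X_1\iten X_2$. This does not depend on
the choice of equivalent norms, so we use the norms \eqref{eq:norm0}.

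With $(e_i)$ the unit vector basis of $H_n$, put
\[
v_n=\sum_{i=1}^{d_n}e_i\otimes e_i\in X_1\otimes X_2,\qquad
u_n=\frac1{d_n}\sum_{i=1}^{d_n}e_i\otimes e_i\in X_1^*\otimes X_2^* .
\]
These systems are biorthogonal.

We first estimate $\|\sum_n\xi_nv_n\|$. The space $X_1$ is normed by the
functionals $f_\nu$ together with the polars $A_n^\circ\subset H_n$. Likewise,
$X_2$ is normed by the $g_\nu$ and the $A_n^\circ$. By Lemma~\ref{lem:euclid},
every coordinate of each of these functionals has Euclidean norm at most one. The
injective norm of $\sum_n\xi_nv_n$ is the supremum of
\begin{equation}\label{eq:pairing}
\Bigl|\sum_n\xi_n\langle\phi_n,\psi_n\rangle\Bigr|
\end{equation}
over $\phi$ and $\psi$ in these two norming sets.

If $\phi$ or $\psi$ belongs to some $A_n^\circ$, then \eqref{eq:pairing} is at most
$\|\xi\|_\infty$. Suppose that $\phi=f_\nu$ and $\psi=g_{\nu'}$, where $\nu=(a,j)$.
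If $\nu|n=\nu'|n$, then $\langle\phi_n,\psi_n\rangle=a(n)$. If
$\nu|n\neq\nu'|n$, then either one of $\phi_n,\psi_n$ vanishes, or $\nu|n$ and
$\nu'|n$ are distinct nodes of level $n$. In both cases
$|\langle\phi_n,\psi_n\rangle|\leq\mu_n$. The indices $n$ with $\nu|n=\nu'|n$ form
an initial segment of $\N$, and $\sum_n\mu_n\leq1$. Hence
\[
\Bigl\|\sum_n\xi_nv_n\Bigr\|\leq\|\xi\|_\cA+\|\xi\|_\infty .
\]
Therefore $Jb_n=v_n$ defines a bounded operator $J\colon U\to X_1\iten X_2$.

Next we estimate combinations of the $u_n$. For $G\in\cG_n$, \eqref{eq:simplex}
gives
\[
\frac1{d_n+1}\sum_{\nu\in G}f_\nu\otimes g_\nu
=f_{\nu_G}\otimes g_{\nu_G}+t_Gu_n .
\]
Fix $a\in\cA$. By induction on the size of the support of $a$, the average of
$f_\nu\otimes g_\nu$ over all nodes $\nu=(a,j)$ equals $\sum_na(n)u_n$. This
functional therefore has norm at most one on $X_1\iten X_2$. So, for every $w$ in
the dense subspace spanned by the spaces $H_m\otimes H_n$,
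\[
\bigl\|(u_n(w))_n\bigr\|_\cA\leq\|w\| .
\]
Thus $Qw=\sum_nu_n(w)b_n$ extends to a bounded operator
$Q\colon X_1\iten X_2\to U$, and $QJ$ is the identity of $U$.

Finally, give $X_1$ and $X_2$ their \CWO norms from Theorem~\ref{thm:tree}, and let
$X=X_1\oplus_\infty X_2$. By Lemma~\ref{lem:sums}, $X$ has property \CWO, and
$X_1\iten X_2$ is complemented in $X\iten X$. The remaining assertions follow from
Theorem~\ref{thm:tree}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\cA$ consist of the zero sequence and the $\{-1,0,1\}$-valued sequences whose
support $F$ satisfies $\#F\leq\min F$. The Schreier space $S$ is the completion of
the finitely supported sequences under $\|\cdot\|_\cA$. It is a subspace of
$C(\cA)$, and bounded block sequences of its unit vector basis $(b_n)$ are
pointwise null on $\cA$. So $(b_n)$ is shrinking, and Theorem~\ref{thm:main}
applies.

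We have $\|\sum_{n\in F}\pm b_n^*\|\leq1$ whenever $\#F\leq\min F$. Every infinite
subset of $\N$ contains such sets $F$ of arbitrarily large size, so $(b_n^*)$ is
weakly null. As $(b_n)$ is also weakly null and $b_n^*(b_n)=1$, the space $S$ fails
the Dunford--Pettis property, and hence so does $X\iten X$. Also, $(X\iten X)^*$
contains $S^*$, which fails the Schur property. The last assertion now follows from
Proposition~\ref{prop:schur}.
\end{proof}

\begin{rem}
For the space $X$ of Corollary~\ref{cor:main}, the dual $X^*$ is separable and has
the approximation property, so $(X\iten X)^*=X^*\pten X^*$. Thus $X^*$ is a Schur
space whose projective square is not. The question whether the Schur property
passes to projective tensor products appears in \cite{GG}, and Schur properties of
tensor products are the subject of the recent preprint \cite{Schur}. We claim no
priority for this by-product. An earlier related example is Talagrand's space $E$
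for which $E^*$ has the Schur property and $C([0,1],E)$ fails the Dunford--Pettis
property \cite{Tal}.
\end{rem}

\begin{rem}
The projective square of an $\ell_1$-sum of finite dimensional spaces is again such
a sum, so it has the Schur property. Hence $X$ is not isomorphic to a complemented
subspace of any space whose dual is an $\ell_1$-sum of finite dimensional spaces.
This separates $X$ from all the \CWO spaces of \cite{ABHLP} and from the preduals
of $\ell_1(\Gamma)$.
\end{rem}

\section{A test space for preduals of $\ell_1(\Gamma)$}
\label{sec:test}

Let $V$ be $\R^3$ with the norm
\[
\|v\|=\max\{|v_1|,|v_2|,|v_3|,|\sigma(v)|\},\qquad\text{where }
\sigma(v)=v_1+v_2+v_3 .
\]
This is $\ell_1^3$ in the basis $(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$. If $\Sigma$ is
the triangle with these vertices, then $B_V=\conv(\Sigma\cup-\Sigma)$ and
$\sigma=1$ on $\Sigma$. Put $b=(\frac13,\frac13,\frac13)$.

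Let $Y_0$ be the space of sequences $y=(v^n)$ in $V$ such that $s=\sigma(v^n)$ does
not depend on $n$ and $v^n\to sb$, with the supremum norm. Define
\[
Y=Y_0\oplus_\infty\R .
\]
The map $y\mapsto(s,(v^n-sb)_n)$ is an isomorphism of $Y_0$ onto
$\R\oplus c_0(\ker\sigma)$. Hence $Y_0$ and $Y$ are isomorphic to $c_0$.

\begin{prop}\label{prop:Y}
The space $Y$ has property \CWO. Moreover, for every $\lambda\in(0,1)$, the map
$(y_1,y_2)\mapsto\lambda y_1+(1-\lambda)y_2$ from $B_Y\times B_Y$ onto $B_Y$ is
open for the norm topology.
\end{prop}

\begin{proof}
The projections $P_ky=(v^1,\dotsc,v^k,sb,sb,\dotsc)$ define a shrinking monotone
FDD of $Y_0$, and each $P_k(B_{Y_0})$ is a polytope. Let $y=(v^n)\in B_{Y_0}$ and
$P_ky=\lambda y_1+(1-\lambda)y_2$ with $y_i\in P_k(B_{Y_0})$. Let $s_i$ be the
value of $\sigma$ on the terms of $y_i$. Write
\[
v^n=\tfrac{1+s}2\,p^n-\tfrac{1-s}2\,q^n,\qquad p^n,q^n\in\Sigma,
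\]
and choose $r\geq k$ such that $|v^n_j-s/3|\leq\frac23$ for all $n>r$ and all $j$.
Define $\tilde y_i$ by keeping the first $k$ terms of $y_i$ and taking as its $n$th
term
\[
\tfrac{1+s_i}2\,p^n-\tfrac{1-s_i}2\,q^n\quad(k<n\leq r),\qquad
v^n+(s_i-s)b\quad(n>r).
\]
Then $\tilde y_i\in B_{Y_0}$, $P_k\tilde y_i=y_i$, and
$y=\lambda\tilde y_1+(1-\lambda)\tilde y_2$. By Proposition~\ref{prop:lift} and
Lemma~\ref{lem:sums}, both $Y_0$ and $Y$ have property \CWO.

For the second assertion we follow the proof of \cite[Proposition~3.5]{ABHLP}. The
space $Y$ is normed by the functionals $\phi$ giving $s$, the numbers $v^n_j$, and
the last coordinate. Let $y=\lambda y_1+(1-\lambda)y_2$ with $y_i\in B_Y$. Since
$v^n_j\to s/3$, there is a $\kappa<1$ such that each $|\phi(y)|$ is either $1$ or
at most $\kappa$. Let $\rho\in(0,1)$ and let $y'\in B_Y$ satisfy
$\|y'-y\|\leq\rho(1-\kappa)$. Put $y_i'=y'+(1-\rho)(y_i-y)$. If $|\phi(y)|=1$, then
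$\phi(y_i')=\phi(y')$. Otherwise,
\[
|\phi(y_i')|\leq(1-\rho)+\rho\kappa+\rho(1-\kappa)=1 .
\]
So $y_i'\in B_Y$, $y'=\lambda y_1'+(1-\lambda)y_2'$, and $\|y_i'-y_i\|\leq3\rho$.
\end{proof}

A point $m$ of a Banach space is a \emph{median} of $g_1,g_2,g_3$ if
\[
\|g_i-g_j\|=\|g_i-m\|+\|m-g_j\|\qquad\text{whenever }i\neq j .
\]
The main step towards Theorem~\ref{thm:test} is the following.

\begin{prop}\label{prop:median}
If $Z\iten Y_0$ has property \CWOB, then any three points of $Z^*$ have exactly one
median.
\end{prop}

\begin{proof}
Regard the elements of $Z\iten Y_0$ as sequences of triples $(z^n_1,z^n_2,z^n_3)$
in $Z$ whose sum $z$ does not depend on $n$. The norm is the supremum of $\|z\|$
and all $\|z^n_j\|$.

Let $t_1,t_2,t_3\in B_Z$ have sum zero. Let $w_n$ have the triple $(t_1,t_2,t_3)$
in place $n$ and zeros elsewhere. Then $\|w_n\|\leq1$. Also, $(w_n)$ is weakly
null, since $w_n=t_1\otimes y_n+t_2\otimes y_n'$ for two weakly null sequences
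$(y_n)$ and $(y_n')$ in $Y_0$.

Fix $f\in Z^*$ and $\eps>0$. Let $S$ be the set of elements of the unit ball whose
sum $z$ satisfies $f(z)>\|f\|-\eps$. This set is relatively weakly open, and it is
non-empty because it contains suitable tensors $z\otimes(b,b,\dotsc)$. By property
\CWOB at $0$, we can write $w_n=\frac12(w'-w'')$ for some $n$ and some
$w',w''\in S$. Let $(h_1,h_2,h_3)$ be the $n$th triple of $\frac12(w'+w'')$. Then
\[
\|t_j\pm h_j\|\leq1\quad(j=1,2,3),\qquad f(h_1+h_2+h_3)>\|f\|-\eps .
\]

Now let $g_1,g_2,g_3\in Z^*$, and put $D(g)=\sum_j\|g_j-g\|$. For $g_0\in Z^*$,
evaluate $g_j-g_0\pm f$ at $t_j\pm h_j$ and add the six resulting inequalities.
This gives
\[
D(g_0-f)+D(g_0+f)\geq2\sum_jg_j(t_j)+2\|f\|-2\eps .
\]
The annihilator of $\{(t_j)\in\ell_\infty^3(Z):\sum_jt_j=0\}$ is the diagonal of
$\ell_1^3(Z^*)$. So, by the Hahn--Banach theorem, $D$ attains its minimum at some
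$m\in Z^*$, and $D(m)$ is the supremum of $\sum_jg_j(t_j)$ over all admissible
$(t_j)$. Taking $g_0=(g+m)/2$ and $f=(g-m)/2$, we obtain
\begin{equation}\label{eq:fermat}
D(g)\geq D(m)+\|g-m\|\qquad\text{for all }g\in Z^* .
\end{equation}

Write $r_j=\|g_j-m\|$. With $g=g_1$, \eqref{eq:fermat} reads
\[
\|g_1-g_2\|+\|g_1-g_3\|\geq(r_1+r_2)+(r_1+r_3).
\]
Hence both triangle inequalities $\|g_1-g_j\|\leq r_1+r_j$, $j=2,3$, are
equalities. Using also $g=g_2$, we see that $m$ is a median. Every median $m'$
satisfies $D(m')=\frac12\sum_{i<j}\|g_i-g_j\|=D(m)$, so $m'=m$ by
\eqref{eq:fermat}.
\end{proof}

The next lemma is known; see \cite{Ver} and compare \cite{Lima}. We include a
proof for completeness.

\begin{lem}\label{lem:L1}
A Banach space $E$ in which any three points $x,y,z$ have a unique median
$m(x,y,z)$ is isometric to an $L_1$-space.
\end{lem}

\begin{proof}
Write $u\preceq z$ if $\|z\|=\|u\|+\|z-u\|$. This relation is transitive. Let $C$
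be a maximal convex cone on which the norm is additive. Separate $C\cap S_E$ from
the open unit ball. By maximality, $C=\{z:\phi(z)=\|z\|\}$ for some
$\phi\in S_{E^*}$. So $C$ is closed, and $u\preceq z\in C$ implies $u,z-u\in C$.

We first show that $E=C-C$. Given $z_0\in E$, choose recursively $u_k\in C$ with
$u_k\preceq z_{k-1}$ and with at least half the supremum of the possible norms, and
put $z_k=z_{k-1}-u_k$. Then $\sum_k\|u_k\|\leq\|z_0\|$, and $w:=\lim_kz_k$
satisfies $w\preceq z_k$ for every $k$. If $u\in C$ and $u\preceq w$, then
$\|u\|\leq2\|u_k\|$ for every $k$, so $u=0$. It follows that $m(0,w,c)=0$, and
hence $\|c-w\|=\|c\|+\|w\|$, for all $c\in C$. Thus the norm is additive on the
cone generated by $C$ and $-w$. So $-w\in C$, and $z_0=\sum_ku_k+w\in C-C$.

Order $E$ by $C$. If $c\leq x$ and $c\leq y$, then $m(c,x,y)$ lies above $c$ and
below $x$ and $y$. It is also a median of $c_0,x,y$ for each $c_0\leq c$. Since
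$E=C-C$, any two points have a common lower bound. Hence $m(c,x,y)$ does not depend
on the lower bound $c$, and it is the infimum of $x$ and $y$. So $E$ is a vector
lattice. Moreover, $z\wedge0\preceq z$, which gives
$\|z\|=\|z^+\|+\|z^-\|=\phi(|z|)$. Kakutani's representation theorem completes the
proof.
\end{proof}

For the converse implication we use the selection theorem of Lazar and
Lindenstrauss \cite[Theorem~2.2]{LL}, in the way it is used for scalar functions in
\cite{LPM}. The theorem reads as follows. Let $Z$ be an $L_1$-predual. Let $\Phi$
be a weak$^*$ lower semicontinuous map from $B_{Z^*}$ to the non-empty closed
convex subsets of a Banach space, with convex and symmetric graph. Then $\Phi$ has
an affine, odd, weak$^*$ continuous selection. Moreover, if $F$ is a face of
$B_{Z^*}$ and $\conv(F\cup-F)$ is weak$^*$ closed, then every such selection
defined on $\conv(F\cup-F)$ extends to one defined on $B_{Z^*}$.

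\begin{proof}[Proof of Theorem~\ref{thm:test}]
The space $Y$ has property \CWO by Proposition~\ref{prop:Y}. Clearly (i) implies
(ii) and (iii).

Assume (ii) or (iii). We have $Z\iten Y=(Z\iten Y_0)\oplus_\infty Z$. Hence
$Z\iten Y_0$ has property \CWOB, by Lemma~\ref{lem:sums} in the first case and by
\cite[Proposition~4.3]{ABHLP} in the second. Proposition~\ref{prop:median} and
Lemma~\ref{lem:L1} show that $Z^*$ is an $L_1$-space. It embeds into
$(Z\iten Y_0)^*$, so it has the Schur property by Proposition~\ref{prop:schur}. It
is therefore purely atomic, which is (iv).

Assume (iv), and let $(e_\gamma)$ be the unit vectors of $Z^*=\ell_1(\Gamma)$.
Since $Y$ is isomorphic to $c_0$, we may identify $Z\iten Y$ with the space of
operators $Z^*\to Y$ which are weak$^*$-to-norm continuous on $B_{Z^*}$. For the
same reason, the functionals $e_\gamma\otimes y^*$ span a dense subspace of its
dual. Let $B$ be its unit ball. It suffices to combine two sets of the form
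\[
U_i=\{w\in B:w(e_\gamma)\in O_{i,\gamma}\text{ for all }\gamma\in\Gamma_0\},
\qquad i=1,2,
\]
where $\Gamma_0$ is finite and each $O_{i,\gamma}$ is relatively weakly open in
$B_Y$. Fix $\lambda\in(0,1)$. Since $Y$ has property \CWO, the set
\[
W=\{w\in B:w(e_\gamma)\in\lambda O_{1,\gamma}+(1-\lambda)O_{2,\gamma}
\text{ for all }\gamma\in\Gamma_0\}
\]
is relatively weakly open. It contains $\lambda U_1+(1-\lambda)U_2$, and we show
that the two sets are equal.

Let $w\in W$. For $f\in B_{Z^*}$, put
\[
\Phi(f)=\{(y_1,y_2)\in B_Y\times B_Y:\lambda y_1+(1-\lambda)y_2=w(f)\}.
\]
The values of $\Phi$ are non-empty, closed, and convex, and its graph is convex and
symmetric. It is weak$^*$ lower semicontinuous by the second part of
Proposition~\ref{prop:Y}. For each $\gamma\in\Gamma_0$, choose a point of
$\Phi(e_\gamma)\cap(O_{1,\gamma}\times O_{2,\gamma})$. Extending linearly gives a
selection on $\conv(F\cup-F)$, where $F=\conv\{e_\gamma:\gamma\in\Gamma_0\}$. The
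Lazar--Lindenstrauss theorem extends this selection to $B_{Z^*}$. Its two
components define $w_1\in U_1$ and $w_2\in U_2$ with
$w=\lambda w_1+(1-\lambda)w_2$. This proves (i).
\end{proof}

\section{Questions}

The following problems are not settled by the arguments above.

\begin{enumerate}
\item Do Theorems~\ref{thm:main} and~\ref{thm:test} have complex analogues? Our
affine fibres use the fact that the real interval $[-1,1]$ is a simplex.
\item Is every closed subspace of $C(K)$, $K$ countable and compact, isomorphic to
a complemented subspace of an injective tensor product of two spaces with property
\CWO?
\item If $X$ has property \CWO, does $c_0(\ell_2^n)\iten X$ admit an equivalent
norm with property \CWO? By Theorem~\ref{thm:test}, its own norm need not have this
property.
\end{enumerate}

\end{document}
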